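\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}

\title[Stability for polygonal inclusions]{An elementary proof of stability for polygonal inclusions in Calder\'on's problem with one partial measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a convex polygonal conductivity inclusion from one partial boundary measurement. We give a short, self-contained proof of the double-logarithmic stability theorem of Liu and Tsou. The proof compares the gradients of two potentials at a single point near a vertex, and it yields a single-logarithmic estimate. We also show by examples that the estimate has to depend on the contrast and on the strength of the corner singularities.
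\end{abstract}

\maketitle

\section{Introduction}

Calder\'on's problem \cite{Cal} asks for the conductivity of a body, given currents and voltages on its surface. If the body occupies a bounded domain $\Omega$ and has conductivity $\gamma$, then a boundary current $g$ generates a potential $u$ with
\[
\operatorname{div}(\gamma\nabla u)=0\quad\text{in }\Omega,\qquad \gamma\p_\nu u=g\quad\text{on }\p\Omega .
\]
A single partial measurement is the restriction of $u$ to an open set $\Gamma_0\subset\p\Omega$, for one fixed $g$. When all measurements are available, uniqueness is known from the work of Sylvester and Uhlmann \cite{SU} and of Astala and P\"aiv\"arinta \cite{AP}, and logarithmic stability from that of Alessandrini \cite{Al}.

With one measurement, one usually looks for an inclusion $D\Subset\Omega$, that is, for a conductivity
\begin{equation}\label{form}
\gamma=1+(k-1)\chi_D .
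\end{equation}
Friedman and Isakov \cite{FI} proved uniqueness for convex polygons that lie far enough from $\p\Omega$, and Ikehata \cite{Ik} gave reconstruction formulas in that setting. Barcel\'o, Fabes and Seo \cite{BFS} replaced the distance condition by a special choice of $g$, and Seo \cite{Seo} treated nonconvex polygons with two currents. Harrach \cite{Har} recently showed that a generic current determines every piecewise polynomial conductivity. Lipschitz stability for polygons was proved by Beretta and Francini \cite{BF} with all measurements, and by Hanke \cite{Han} with two measurements and known $k$. C\^arstea \cite{Car} derives H\"older stability from uniqueness in compact analytic families, with ineffective exponents.

For one partial measurement and unknown $k$, Liu and Tsou \cite{LT} proved that an error $\e$ in the data determines a convex polygon up to Hausdorff distance $C(\ln|\ln\e|)^{-\beta}$. Following the method of Bl{\aa}sten and Liu \cite{BL}, they insert a complex geometrical optics solution into an integral identity on a contour around a vertex. They estimate the resulting terms by a singular decomposition theorem and by propagation of smallness up to the convex hull of the two inclusions. Tsou \cite{Ts} has extended this scheme to polyhedra, again with a double logarithm.

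The purpose of this paper is to prove the theorem of \cite{LT} more directly. Let $u,u'$ be the potentials for two inclusions $D,D'$ at Hausdorff distance $h$. One of them, say $D$, has a vertex at distance $h$ from the other, and both lie behind a line through that vertex. Go a distance $t$ from the vertex, perpendicularly to the line. At the point reached,
\[
|\nabla u|\gtrsim t^{\eta-1},\qquad |\nabla u'|\lesssim h^{-1},\qquad |\nabla(u-u')|\lesssim t^{-1}\e^{ct},
\]
for small $t$ and some $\eta<1$. These bounds come from separation of variables, the mean value property and the maximum modulus principle, respectively. Taking $t\approx|\ln\e|^{-1/2}$ gives $h\lesssim|\ln\e|^{-(1-\eta)/2}$. No contour near the vertex, complex geometrical optics solution, H\"older estimate or convex hull is needed, and we quote only textbook facts.

The ingredients have earlier sources. The choice of the vertex and the role of its leading singularity are those of \cite{BL,LT}, and a supporting half-space is used to propagate smallness in \cite{Ts}. The expansion at a corner is classical; see Kellogg \cite{Ke}, Bellout, Friedman and Isakov \cite{BFI}, and \cite{Ik}. Holomorphic weights of the kind used in Section~\ref{sec:prop} go back to Carleman \cite{Carl}. Playing a blow-up against propagated smallness is familiar from the method of singular solutions, as in Alessandrini and Di Cristo \cite{AD}. Here the corner itself supplies the blow-up.

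Section~\ref{sec:main} states the theorem. Sections~\ref{sec:prop} and~\ref{sec:vertex} estimate $u-u'$ and $u$, and Section~\ref{sec:proof} combines the estimates. Section~\ref{sec:sharp}, which is not needed for the proof, shows that the dependence of the constants cannot be reduced to the a-priori parameters alone.

\section{Statement of the stability theorem}\label{sec:main}

Let $\Omega\subset\R^2=\mathbb C$ be a bounded, simply connected Lipschitz domain, and let $\Gamma_0\subset\p\Omega$ be open and nonempty. Fix a real $g\in H^{-1/2}(\p\Omega)$ of mean zero. For $\gamma$ as in \eqref{form}, the potential is the unique $u\in H^1(\Omega)$ with
\begin{equation}\label{EQ}
\int_\Omega\gamma\nabla u\cdot\nabla\varphi=\langle g,\varphi\rangle\quad\text{for all }\varphi\in H^1(\Omega),\qquad \int_{\p\Omega}u=0 .
\end{equation}

\begin{definition}\label{class}
Fix $0<k_m<k_M$, $0<a_m<a_M<\pi$ and $l,\delta_0>0$. The class $\mathcal D$ consists of the pairs $(D,k)$ such that
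\begin{enumerate}
\item $D\Subset\Omega$ is an open convex polygon, $k\in(k_m,k_M)$ and $k\ne1$;
\item all angles of $D$ lie in $(a_m,a_M)$;
\item all edges of $D$ have length at least $l$;
\item $\dist(D,\p\Omega)\ge\delta_0$.
\end{enumerate}
\end{definition}

As in \cite{LT}, the current $g$ is called \emph{admissible} for $(D,k)$ if
\begin{equation}\label{adm}
\lim_{r\to0}\frac1{|B_r(x_c)|}\int_{B_r(x_c)}|\nabla u|>0\qquad\text{at every vertex $x_c$ of $D$},
\end{equation}
the value $+\infty$ being allowed. We show in Proposition~\ref{corner} that $u$ has a leading singular term $Kr^\eta\phi(\theta)$ at each vertex, and that \eqref{adm} says exactly that each $K$ is nonzero. Given two inclusions $(D,k)$ and $(D',k')$ with potentials $u$ and $u'$, put
\[
K_*=\text{the least $|K|$ over the vertices of $D$ and of $D'$},\qquad \kappa=\min\{|k-1|,|k'-1|\}.
\]
Both numbers are positive when $g$ is admissible for the two inclusions.

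The \emph{a-priori parameters} are $\Omega$, $\Gamma_0$, $g$ and the six numbers in Definition~\ref{class}. The letters $C,c,\alpha$ denote positive constants that depend only on them and may change from line to line. We write $d_{\mathcal H}$ for the Hausdorff distance.

\begin{theorem}\label{main}
Let $(D,k),(D',k')\in\mathcal D$, and let $g$ be admissible for both. If
\begin{equation}\label{small}
\|u-u'\|_{H^{1/2}(\Gamma_0)}\le\e
\end{equation}
with $0<\e\le 1/e$, then
\begin{equation}\label{log}
d_{\mathcal H}(D,D')\le\frac{C}{K_*}\,|\ln\e|^{-c\kappa}.
\end{equation}
In particular, for all sufficiently small $\e$,
\begin{equation}\label{loglog}
d_{\mathcal H}(D,D')\le(\ln|\ln\e|)^{-1}.
\end{equation}
\end{theorem}

\begin{remark}
Estimate \eqref{loglog} is the conclusion of \cite[Theorem 2.2]{LT}, with the constants $C$ and $\beta$ of that theorem equal to $1$. How small $\e$ must be depends on the a-priori parameters and on lower bounds for $K_*$ and $\kappa$. The proof in \cite{LT} uses the same two bounds and treats them as a-priori information: see items (1) and (2) after Theorem 5.1 there. With that convention, \eqref{log} is a single-logarithmic estimate with a-priori constants. Theorem~\ref{sharp} shows that neither bound can be dispensed with.
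\end{remark}

\begin{remark}
We do not need the further assumption of \cite{LT} that the convex hull of $D\cup D'$ stays away from $\p\Omega$. Moreover, only the $L^2(\Gamma_0)$ norm in \eqref{small} is used.
\end{remark}

\begin{remark}
Letting $\e\to0$ shows that $u=u'$ on $\Gamma_0$ implies $D=D'$. We do not claim that the rate in \eqref{log} is optimal.
\end{remark}

\section{Propagation of smallness from the boundary to a vertex}\label{sec:prop}

Taking $\varphi=u$ in \eqref{EQ} and using Poincar\'e's inequality, we get
\begin{equation}\label{energy}
\|u\|_{H^1(\Omega)}+\|u'\|_{H^1(\Omega)}\le C .
\end{equation}
If $f$ is harmonic in $B_s(z)$, the mean value property of $\nabla f$ gives
\begin{equation}\label{mean}
|\nabla f(z)|\le s^{-1}\|\nabla f\|_{L^2(B_s(z))} .
\end{equation}
In this section we assume \eqref{small} with $0<\e\le1/e$, and we write
\[
w=u-u',\qquad F=\p w/\p z,\qquad d(z)=\dist(z,\p\Omega),\qquad \rho=\min\{l\cos(a_M/2),\ \delta_0/4\}.
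\]
The function $F$ is holomorphic in $\Omega\setminus\overline{D\cup D'}$, and $|F|=|\nabla w|/2$.

The first lemma is the classical H\"older stability of the Cauchy problem in a fixed domain (see \cite{ARRV}). We include a proof for completeness.

\begin{lemma}\label{collar}
We have $|F|\le C\e^\alpha$ on $\Sigma=\{z\in\Omega:\delta_0/4\le d(z)\le3\delta_0/4\}$.
\end{lemma}

\begin{proof}
The collar $U=\{z\in\Omega:d(z)<\delta_0\}$ meets neither inclusion. It is connected, since $\p\Omega$ is a connected Lipschitz curve and every point of $U$ is joined to it by a segment in $U$.

Fix $q\notin\overline\Omega$ so close to a point of $\Gamma_0$ that, with $s=\dist(q,\Omega)$, the set $B_{4s}(q)\cap\overline\Omega$ lies in $U\cup\Gamma_0$. Fix a closed disc $B\subset\Omega\cap B_{2s}(q)$ and a function $\chi\in C_c^\infty(B_{4s}(q))$ equal to $1$ on $B_{3s}(q)$. For $\zeta\in B$ and an integer $n\ge1$, let
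\[
\psi(z)=\frac{\chi(z)}{z-\zeta}\Big(\frac{\zeta-q}{z-q}\Big)^n .
\]
In $\Omega\cap B_{3s}(q)$ this function is holomorphic except for a simple pole at $\zeta$, of residue $1$. Since $\Delta w=0$ in $U$ and $\p_\nu w=0$ weakly on $\p\Omega$, Green's formula gives
\[
4\pi F(\zeta)=\int_{\Omega\setminus B_{3s}(q)}w\,\Delta\psi-\int_{\Gamma_0}w\,\p_\nu\psi .
\]
The ratio $|\zeta-q|/|z-q|$ is at most $2/3$ in the first integral and at most $2$ in the second. Hence $|F(\zeta)|\le Cn\big((2/3)^n+2^n\e\big)$. Choosing $n$ with $3^{-n}\le\e<3^{1-n}$, we obtain $|F|\le C(3/4)^n\le C\e^\alpha$ on $B$.

By \eqref{energy} and \eqref{mean}, $F$ is bounded on each compact subset of $U$, uniformly in the inclusions. So Hadamard's three-circle theorem carries a bound of the form $C\e^\alpha$ from a disc to any larger concentric disc with closure in $U$. As $U$ is connected and $\Sigma\subset U$ is compact, finitely many such steps, independent of the inclusions, cover $\Sigma$.
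\end{proof}

One application of the maximum modulus principle now takes us from $\Sigma$ to the inclusion.

\begin{proposition}\label{ray}
Suppose that, after a rigid change of coordinates, $0\in\overline D$ and $D\cup D'\subset\{\re z<0\}$. Then
\[
|\nabla w(t)|\le Ct^{-1}\e^{ct}\qquad\text{for real }t\in(0,\rho/2].
\]
\end{proposition}

\begin{proof}
Let $L$ be the least positive number with $d(L)=\delta_0/2$. Since $d(0)\ge\delta_0$, we have $\delta_0/2\le L\le\diam\Omega$. Consider the rectangle
\[
R=\{x+iy:\ t/2\le x\le L,\ |y|\le\rho\}.
\]
It lies in $\Omega$, at distance at least $\delta_0/4$ from $\p\Omega$ and at least $t/2$ from the inclusions. Thus $|F|\le C/t$ on $R$, by \eqref{energy} and \eqref{mean}. The right side of $R$ lies in $\Sigma$, so $|F|\le C\e^\alpha$ there.

Put $\omega=\pi/(2\rho)$ and $\tau=\alpha|\ln\e|/\sinh(\omega\diam\Omega)$, and let
\[
G(z)=F(z)\exp\big(\tau\sinh\omega(z-t/2)\big).
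\]
The exponential factor has modulus $\exp\big(\tau\sinh\omega(x-t/2)\cos\omega y\big)$. This equals $1$ on the left, top and bottom sides of $R$, and it is at most $\e^{-\alpha}$ on the right side. Hence $|G|\le C/t$ on $\p R$, and therefore on $R$. At $z=t$ we get
\[
|F(t)|\le Ct^{-1}e^{-\tau\omega t/2}=Ct^{-1}\e^{ct}.\qedhere
\]
\end{proof}

\section{The singularity at a vertex}\label{sec:vertex}

Let $x_c$ be a vertex of $D$ with angle $a$. Take polar coordinates $(r,\theta)$ at $x_c$, with $\theta=0$ along the inner bisector. By convexity, $D$ lies in the sector $|\theta|<a/2$ and contains the isosceles triangle with legs of length $l$ on the sides of this sector. The triangle has height $l\cos(a/2)\ge\rho$. So in $B_\rho(x_c)$ the conductivity depends only on $\theta$: it is $k$ for $|\theta|<a/2$ and $1$ elsewhere.

By the spectral theorem, the problem $-(\gamma\phi')'=\lambda^2\gamma\phi$ on $\R/2\pi\mathbb Z$ has eigenfunctions $\phi_0,\phi_1,\dots$ that form an orthonormal basis of $L^2(\gamma\,d\theta)$, with $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. We write $\eta=\lambda_1$.

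\begin{lemma}\label{eigen}
We have $1/2<\eta<1<\lambda_2$ and $1-\eta\ge c|k-1|$. For $a/2<\theta<2\pi-a/2$, a multiple $\phi$ of $\phi_1$ equals $\cos\eta(\pi-\theta)$ if $k>1$, and $\sin\eta(\pi-\theta)$ if $k<1$.
\end{lemma}

\begin{proof}
Since $\gamma$ is even, we may take each eigenfunction even or odd. For $\lambda>0$, an even one equals $A\cos\lambda\theta$ on $(0,a/2)$ and $B\cos\lambda(\pi-\theta)$ on $(a/2,\pi)$. An odd one has the same form with sines. In either case it is determined by $B$. Continuity of $\phi$ and $\gamma\phi'$ at $a/2$ gives two linear equations for $A$ and $B$. In the even case their determinant vanishes when
\[
k\sin\tfrac{\lambda a}2\,\cos\lambda(\pi-\tfrac a2)+\cos\tfrac{\lambda a}2\,\sin\lambda(\pi-\tfrac a2)=0,
\]
and in the odd case the factor $k$ moves to the second term. For $0<\lambda\le1$ these conditions read
\[
Q(\lambda):=\frac{\sin\lambda\pi}{\sin\lambda(\pi-a)}=\pm\mu,\qquad \mu=\frac{k-1}{k+1},
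\]
with $+$ in the even case and $-$ in the odd case.

Because $x\cot x$ decreases on $(0,\pi)$, logarithmic differentiation shows that $Q$ decreases strictly on $(0,1]$. Also $Q(1/2)>1>|\mu|>0=Q(1)$. So $Q=-|\mu|$ has no root in $(0,1]$, while $Q=|\mu|$ has exactly one, which lies in $(1/2,1)$. This root is $\eta$, its eigenfunction has the stated form, and $\lambda_2>1$. Finally,
\[
\pi(1-\eta)\ge\sin\eta\pi=|\mu|\sin\eta(\pi-a)\ge c|k-1|,
\]
since $(\pi-a_M)/2\le\eta(\pi-a)\le\pi-a_m$.
\end{proof}

\begin{proposition}\label{corner}
In $B_\rho(x_c)$ we have $u=Kr^\eta\phi(\theta)+v$, where $K\in\R$ and
\begin{equation}\label{rem}
\|\nabla v\|_{L^2(B_r(x_c))}\le C(r/\rho)^{\lambda_2}\le Cr\qquad(0<r\le\rho).
\end{equation}
The limit in \eqref{adm} is $0$ if $K=0$, and $+\infty$ otherwise.
\end{proposition}

\begin{proof}
Expand $u=\sum_ju_j(r)\phi_j(\theta)$. Testing \eqref{EQ} with $f(r)\phi_j(\theta)$, where $f\in C_c^\infty(0,\rho)$, gives $r(ru_j')'=\lambda_j^2u_j$. By Parseval's identity,
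\[
\int_{B_r(x_c)}\gamma|\nabla u|^2=\sum_{j\ge0}\int_0^r\Big(u_j'(s)^2+\frac{\lambda_j^2}{s^2}u_j(s)^2\Big)s\,ds .
\]
This is finite, which excludes the solutions $r^{-\lambda_j}$ and $\ln r$. Hence $u_j=b_jr^{\lambda_j}$, and the sum equals $\sum_j\lambda_jb_j^2r^{2\lambda_j}$. Define $K$ by $K\phi=b_1\phi_1$. Then
\[
\int_{B_r(x_c)}\gamma|\nabla v|^2=\sum_{j\ge2}\lambda_jb_j^2r^{2\lambda_j}\le(r/\rho)^{2\lambda_2}\int_{B_\rho(x_c)}\gamma|\nabla u|^2,
\]
and \eqref{rem} follows from \eqref{energy}. By the Cauchy--Schwarz inequality, the mean of $|\nabla v|$ over $B_r(x_c)$ is $O(r^{\lambda_2-1})$, which tends to $0$. The mean of $|\nabla(r^\eta\phi)|$ is a positive multiple of $r^{\eta-1}$, which tends to $+\infty$. This proves the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $h=d_{\mathcal H}(D,D')$, and assume $h>0$. By symmetry we may suppose that $h$ is the maximum of $\dist(\cdot,D')$ on $\overline D$. This function is convex, so the maximum is attained at a vertex $x_c$. Choose coordinates in which $x_c=0$ and the point of $\overline{D'}$ nearest to $x_c$ is $-h$. Since $D'$ is convex and every point of $D$ is within distance $h$ of it,
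\[
D'\subset\{\re z<-h\},\qquad D\subset\{\re z<0\}.
\]
We estimate three gradients at the real point
\[
t=\tfrac\rho2\,|\ln\e|^{-1/2}\in(0,\rho/2].
\]

First, the disc $B_t(t)$ lies in $B_{2t}(0)\setminus\overline D$. There $v$ is harmonic and $|\nabla(r^\eta\phi)|=\eta r^{\eta-1}$. By \eqref{mean} and \eqref{rem} we have $|\nabla v(t)|\le C$, so
\[
|\nabla u(t)|\ge\tfrac12K_*t^{\eta-1}-C .
\]
Second, $u'$ is harmonic in the disc about $t$ of radius $\min\{h,\rho\}$, and $h\le\diam\Omega$. So \eqref{energy} and \eqref{mean} give
\[
|\nabla u'(t)|\le C/h .
\]
Third, Proposition~\ref{ray} and the choice of $t$ give
\[
|\nabla(u-u')(t)|\le Ct^{-1}e^{-c/t}\le C .
\]
By the triangle inequality, $K_*t^{\eta-1}\le C+C/h\le C/h$. Therefore
\[
h\le\frac C{K_*}\,t^{1-\eta}\le\frac C{K_*}\,|\ln\e|^{-(1-\eta)/2}.
\]
Since $1-\eta\ge c\kappa$ by Lemma~\ref{eigen}, this is \eqref{log}. Estimate \eqref{loglog} follows because $|\ln\e|^{-c\kappa}\ln|\ln\e|\to0$ as $\e\to0$. \qed

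\section{On non-uniqueness and the dependence of the constants}\label{sec:sharp}

We now show that the dependence on $K_*$ and $\kappa$ belongs to the problem and not to our proof. We start with an analogue for squares of the familiar fact that one measurement may fail to distinguish concentric discs of different conductivities.

\begin{proposition}\label{squares}
Let $\Omega=(-\frac52,\frac52)^2$, $D=(-2,2)^2$, $D'=(-1,1)^2$ and $k'=2$. There are $k\in(1,2]$ and $g\ne0$ such that $u=u'$ on $\p\Omega$.
\end{proposition}

\begin{proof}
Put $\gamma'=1+\chi_{D'}$. Let $X$ be the Hilbert space of harmonic functions in $H^1(D)$ modulo constants, with $E(f)=\int_D|\nabla f|^2$ as squared norm. For $f\in X$, let $p_f\in H^1(D)$ solve $\operatorname{div}(\gamma'\nabla p_f)=0$ with $p_f=f$ on $\p D$, and put $E'(f)=\int_D\gamma'|\nabla p_f|^2$. Dirichlet's principle gives
\[
0\le E'(f)-E(f)\le\int_{D'}|\nabla f|^2 .
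\]
Equality on the left forces $p_f=f$ and $\nabla f=0$ in $D'$, so that $f$ is constant. The form on the right is compact on $X$, because $D'\Subset D$. Hence $E'-E$ is a nonzero, nonnegative compact form, and it has an eigenvalue $k-1\in(0,1]$. For an eigenfunction $f$ and $p=p_f$, this means that
\begin{equation}\label{ite}
\int_D\gamma'\nabla p\cdot\nabla\varphi=k\int_D\nabla f\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(D),
\end{equation}
since both sides depend only on the trace of $\varphi$.

The functions $p-f$ and $p-kf$ are harmonic in $D\setminus\overline{D'}$. On $\p D$ the first has zero trace and the second has zero normal derivative. Reflect the first oddly and the second evenly, across the vertical sides of $D$ and then across the horizontal ones. Both extend harmonically to $(-3,3)^2\setminus\overline{D'}$. So does $p$, which is a linear combination of them because $k\ne1$.

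Let $g=\p_\nu p$ on $\p\Omega$. Up to an additive constant, $u'=p$, and $g\neq0$ because $p$ is not constant. By \eqref{ite}, the function equal to $f$ in $D$ and to $p$ in $\Omega\setminus D$ is, up to the same constant, the potential $u$ of $(D,k)$.
\end{proof}

\begin{theorem}\label{sharp}
For suitable a-priori parameters there are sequences of pairs of inclusions in $\mathcal D$, with $g$ admissible for every inclusion, such that
\[
d_{\mathcal H}(D,D')\ge1\qquad\text{and}\qquad\|u-u'\|_{H^{1/2}(\p\Omega)}\to0 .
\]
One such sequence has $\kappa$ bounded away from $0$, and another has $K_*$ bounded away from $0$.
\end{theorem}

\begin{proof}
Take $\Omega$ and $g$ from Proposition~\ref{squares}, and choose the other parameters so that $\mathcal D$ contains all small rigid motions of the two squares, with any conductivity in $(1,3)$. Let $u^\circ$ be the potential for $\gamma\equiv1$. Call a polygon \emph{generic} if, at each vertex, the derivative of $u^\circ$ along the bisector is nonzero. Since $u^\circ$ is harmonic and nonconstant, its derivative vanishes identically in at most one pair of opposite directions. In any other direction the derivative has a nowhere dense zero set. So an arbitrarily small rotation and translation make either square generic.

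Fix a generic square and one of its vertices, and let the conductivity $k$ vary. Then
\[
K=\rho^{-\eta}\int_0^{2\pi}\gamma\,u(\rho,\theta)\,\phi\,d\theta\Big/\int_0^{2\pi}\gamma\,\phi^2\,d\theta .
\]
The potential $u\in H^1(\Omega)$ is real analytic in $k>0$, by a Neumann series. Since $Q'<0$ on $(0,1]$, the exponent $\eta$ and the function $\phi$ are real analytic in $k\in[1,\infty)$, with $\eta=1$ and $\phi=-\cos\theta$ at $k=1$. Thus $K$ is real analytic on $[1,\infty)$. Its value at $k=1$ is minus the derivative of $u^\circ$ along the bisector, which is not zero. By Proposition~\ref{corner}, $g$ is therefore admissible for all $k>1$ outside a discrete set.

We also note that uniformly elliptic, uniformly bounded conductivities $\gamma_n\to\gamma$ a.e.\ have convergent potentials. Indeed, \eqref{EQ} and dominated convergence give
\[
\|u_n-u\|_{H^1(\Omega)}\le C\|(\gamma_n-\gamma)\nabla u\|_{L^2(\Omega)}\to0 .
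\]

For the first sequence, approximate the two inclusions of Proposition~\ref{squares} by generic squares with conductivities for which $g$ is admissible. Then $\kappa\to k-1>0$, and the two potentials have the same limit on $\p\Omega$. For the second sequence, fix generic squares close to $D$ and $D'$ and let their common conductivity decrease to $1$. Both potentials tend to $u^\circ$, while $K_*$ has a positive limit. In both cases the Hausdorff distance stays close to $\sqrt2$.
\end{proof}

\end{document}
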